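\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{stmaryrd,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Iver}[1]{\llbracket #1 \rrbracket}

\title{Fast Parameterized Approximate Counting\\ for Co-Path Set and All Cut\&Count Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cut\&Count decides \textsc{Co-Path Set} and many other connectivity problems in time single-exponential in the treewidth $tw(G)$, but it counts only modulo $2$. We show that for every problem in this framework the number of solutions can be approximated within $1\pm\eps$, and a solution can be sampled almost uniformly, in time $2^{O(tw(G))}(n/\eps)^{O(1)}$. Exact counting cannot be this fast: unless $\mathrm{FPT}=\mathrm{W}[1]$, counting connected vertex covers needs an exponent of order $tw\log tw$. The key step is a fully polynomial randomized approximation scheme for the number of inputs on which a tree of bilinear maps, over any field, is nonzero. This extends the approximation scheme for nondeterministic automata to computations with cancellation. On graphs of pathwidth $pw$ we approximately count co-path sets and Hamiltonian cycles in time $O^*(4^{pw})$ and Steiner trees in time $O^*(3^{pw})$, with the same bases that Cut\&Count has for decision.
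\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{co-path set} of a graph is a set of edges whose removal leaves vertex-disjoint paths. We consider the problem of counting such sets and, more generally, of counting the solutions of any problem $\Pi$ that fits the Cut\&Count framework of Cygan et al.~\cite{cygan}. Definition~\ref{def:cc} makes this class precise. It contains \textsc{Co-Path Set}, \textsc{Hamiltonian Cycle}, \textsc{Steiner Tree}, \textsc{Feedback Vertex Set}, \textsc{Connected Vertex Cover} and \textsc{Connected Dominating Set}.

\begin{center}
\fbox{\begin{minipage}{0.85\textwidth}
\textsc{Approximate} $\#\Pi$\\
\textbf{Input:} An instance of $\Pi$ on a graph $G=(V,E)$, and $0<\eps\le 1$.\\
\textbf{Parameter:} The treewidth $tw(G)$.\\
\textbf{Problem:} Output $\hat Z$ with $|\hat Z-Z|\le\eps Z$, where $Z$ is the number (or total weight) of solutions.
\end{minipage}}
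\end{center}

In radiation hybrid mapping, each co-path set is one way to explain inconsistent data, so counting and sampling show how far the data determine the map. In network design, the probability that given terminals stay connected under random failures is a weighted count of the same kind.

Sullivan and van der Poel~\cite{sullivan} used Cut\&Count to decide \textsc{Co-Path Set} in time\footnote{The notation $O^*$ hides factors polynomial in the input length and $1/\eps$.} $O^*(4^{tw})$, and derived an $O^*(1.588^k)$ algorithm for solution size $k$. There are now a deterministic single-exponential algorithm for treewidth~\cite{liu} and a subexponential algorithm for solution size~\cite{tsur}. Less is known about counting. Determinants count Steiner trees and Hamiltonian cycles exactly in single-exponential time~\cite{bckn,wlodarczyk}, and forests can also be counted this fast~\cite{mannens}. When a solution is a connected set, as in \textsc{Connected Vertex Cover}, the best algorithm we know of enumerates partitions of a bag and takes time $2^{O(tw\log tw)}n^{O(1)}$, even if an approximation suffices.

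The two usual routes from decision to approximate counting do not improve on this. Hashing with random parity constraints increases the treewidth. The approximation schemes of Arenas, Croquevielle, Jayaram and Riveros~\cite{nfa,ta} need a small nondeterministic automaton for the solutions. Connectivity has no such automaton with $2^{O(tw)}$ states, because its nondeterministic communication complexity is superlinear~\cite{raz,zhang} (see also~\cite{kluk}). So we have to count in the presence of cancellation. Our main result does this for the whole framework.

\begin{theorem}\label{thm:main}
For every Cut\&Count problem $\Pi$, \textsc{Approximate} $\#\Pi$ can be solved with probability at least $2/3$ in time $O^*(2^{O(tw(G))})$. If $Z>0$, then in the same time one can sample from a distribution within total variation distance $\eps$ of the uniform (or weighted) distribution on solutions.
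\end{theorem}

Taking the median of $O(\log(1/\delta))$ runs lowers the failure probability to $\delta$. Theorem~\ref{thm:main} gives a fully polynomial randomized approximation scheme (FPRAS) on graphs of treewidth $O(\log n)$, and time $O^*(2^{O(\sqrt n)})$ on graphs excluding a fixed minor. The restriction to approximation is necessary.

\begin{theorem}\label{thm:lower}
Let $\psi$ be positive, computable, nondecreasing and unbounded. If the connected vertex covers of a graph given with a path decomposition of width $pw$ can be counted exactly in deterministic time $2^{pw\log pw/\psi(pw)}n^{O(1)}$, then $\mathrm{FPT}=\mathrm{W}[1]$.
\end{theorem}

Bounds of this kind for connected edge sets were proved under the Exponential Time Hypothesis~\cite{groenland,mannens}. That hypothesis has recently been refuted (see~\cite{koana}), so we give a proof that does not use it.

Theorem~\ref{thm:main} follows from a general FPRAS (Theorem~\ref{thm:linear}). That scheme includes the one for nondeterministic word automata~\cite{nfa}, and the one of Karpinski and Luby~\cite{karpinski} for sparse polynomials over $\mathbb F_2$. Its sampling rule comes from sparsification. Sampling by the index of a greedy layer is used for graph cuts~\cite{fung}, and sparsifiers for linear and general codes are due to Khanna, Putterman and Sudan~\cite{kps} and to Brakensiek and Guruswami~\cite{bg}. The idea of a counting version of representative sets appears, for uniform matroids, in work of Lokshtanov, Saurabh and Zehavi~\cite{lsz}.

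Section~\ref{sec:prelim} collects notation and a variance bound. Section~\ref{sec:general} proves Theorem~\ref{thm:main}. Section~\ref{sec:fast} gives much smaller bases for co-path sets, Hamiltonian cycles and Steiner trees, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelim}

We write $n=|V|$, $N(v)$ for the neighborhood of $v$, and $cc(H)$ for the number of components of $H$. Logarithms are to base $2$, and $\Iver{p}\in\{0,1\}$ is the truth value of $p$. To \emph{$\eps$-approximate} $Z$ is to output $\hat Z$ such that $|\hat Z-Z|\le\eps Z$ with probability at least $2/3$.

A tree decomposition of width at most $2tw(G)+1$ can be found in time $2^{O(tw(G))}n$~\cite{korhonen}. In polynomial time, and without changing the width, a decomposition can be made \emph{nice}~\cite{cygan}. It then has leaf, introduce vertex, introduce edge, forget vertex and join nodes, and its root and leaves have empty bags. Each edge is introduced once and each vertex is forgotten once. A nice path decomposition has no join nodes.

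Both of our algorithms repeatedly replace a table by a smaller random one. The next lemma shows that it is enough to control the error for each completion of the table separately. No union bound over completions is needed.

\begin{lemma}\label{lem:var}
Consider a random process with $N$ steps. Let $Z_0$ be a constant, and let $Z_i$ be determined by the first $i$ steps. Suppose that, conditioned on any outcome of the first $i-1$ steps, $Z_i$ is a finite sum of nonnegative random variables $X_\tau$ with
\[
\sum_\tau \Ex X_\tau=Z_{i-1}\qquad\text{and}\qquad \Var X_\tau\le\frac{\eps^2}{6N}\,(\Ex X_\tau)^2 .
\]
Then $\Ex Z_N=Z_0$ and $\Var Z_N\le\eps^2Z_0^2/3$. In particular, $Z_N$ $\eps$-approximates $Z_0$, and $\Ex|Z_N-Z_0|\le\eps Z_0$.
\end{lemma}
\begin{proof}
Put $\gamma=\eps^2/(6N)$. The standard deviation of a sum is at most the sum of the standard deviations, whatever the dependence between the terms. So $Z_i$ has conditional mean $Z_{i-1}$ and conditional variance at most $\gamma Z_{i-1}^2$. Hence
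\[
\Ex Z_N^2\le(1+\gamma)^NZ_0^2\le e^{\eps^2/6}Z_0^2\le(1+\eps^2/3)Z_0^2 .
\]
The last two claims follow from the inequalities of Chebyshev and Cauchy--Schwarz.
\end{proof}

For a finite set $B$, let $\Lambda(B)$ be the exterior algebra over $\mathbb Q$ with generators $\eta_v$, $v\in B$, so that $\eta_v^2=0$ and $\eta_u\eta_v=-\eta_v\eta_u$. Let $\omega$ be any constant larger than the exponent of matrix multiplication in characteristic zero. By~\cite{openai}, any $\omega>9/4$ will do.

\begin{lemma}[W{\l}odarczyk~\cite{wlodarczyk}]\label{lem:wedge}
Two elements of $\Lambda(B)$ with integer coefficients can be multiplied in time $2^{\omega|B|/2}$ times a polynomial in $|B|$ and the bit length of the coefficients.
\end{lemma}

\section{A $2^{O(tw(G))}$ Approximation Scheme via Cut\&Count}\label{sec:general}

The only property of Cut\&Count that we use is that each table depends bilinearly on the tables below it. We first work in that generality.

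\begin{definition}
A \textbf{linear DP} of dimension $r$ over a field $\mathbb F$ is a rooted tree in which every internal node has two children, with the following data.
\begin{itemize}
\item Each node $x$ has a vector space $V_x$ of dimension at most $r$.
\item Each internal node $x$ with children $y,z$ has a bilinear map $*\colon V_y\times V_z\to V_x$.
\item Each leaf $x$ has a finite set of \textbf{letters}. A letter $a$ has a subspace $U_x(a)\subseteq V_x$ and an integer weight $w(a)\ge0$.
\end{itemize}
An \textbf{assignment} $\sigma$ at $x$ picks a letter for each leaf of the subtree of $x$. Its weight $w(\sigma)$ is the product of the weights of these letters. At an internal node we put
\[
U_x(\sigma)=\operatorname{span}\{u*u' : u\in U_y(\sigma),\ u'\in U_z(\sigma)\}.
\]
An assignment at the root is \textbf{accepted} if its subspace is nonzero.
\end{definition}

A linear map can be applied at any point of the tree, by adding a leaf with the space $\mathbb F$ and a single letter of weight $1$.

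\begin{theorem}\label{thm:linear}
The total weight $Z$ of the accepted assignments of a linear DP can be $\eps$-approximated using a number of bit operations and field operations that is polynomial in $r$, $1/\eps$, the number of letters and the bit length of the weights. If $Z>0$, the same bound suffices to sample within total variation distance $\eps$ of the distribution $w(\sigma)/Z$ on accepted assignments.
\end{theorem}

Our algorithm keeps a short weighted list of assignments at each node. A representative set~\cite{bckn} retains one assignment that fits each completion. We instead retain, approximately, the total weight of the assignments that fit it.

\subsection{Thinning}

Fix a node $x$. A \emph{completion} $\tau$ picks a letter for each leaf outside the subtree of $x$. An assignment $\sigma$ at $x$ \emph{fits} $\tau$ if together they form an accepted assignment.

\begin{lemma}\label{lem:kernel}
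For every completion $\tau$ there is a subspace $K_\tau\subseteq V_x$ such that $\sigma$ fits $\tau$ if and only if $U_x(\sigma)\not\subseteq K_\tau$.
\end{lemma}
\begin{proof}
We use induction on the depth of $x$. At the root take $K_\tau=0$. Otherwise, say that $x$ is a left child, with sibling $z$. Let $K$ be the subspace at the parent of $x$ for the restriction of $\tau$. Take $K_\tau=\{u : u*u'\in K\text{ for all }u'\in U_z(\tau)\}$. This is a subspace by bilinearity. The parent's subspace lies in $K$ exactly when $U_x(\sigma)\subseteq K_\tau$.
\end{proof}

A \emph{table} $T$ at $x$ is a set of assignments at $x$. Each is stored with a basis of $U_x(\sigma)$ and a \emph{table weight} $w_T(\sigma)\ge0$. Assignments outside $T$ have table weight $0$. We write $W_\tau(T)$ for the total table weight of the assignments that fit $\tau$. Algorithm~\ref{alg:thin} shrinks a table, given a positive even integer $s$.

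\begin{algorithm}[htb]
\DontPrintSemicolon
Discard all $\sigma\in T$ with $U_x(\sigma)=0$, and let $L_1=L_2=\dots=0$\;
\ForEach{remaining $\sigma$, in order of nonincreasing $w_T(\sigma)$}{
 Let $j$ be least with $U_x(\sigma)\not\subseteq L_j$\;
 Put $\sigma$ in layer $j$, and replace $L_j$ by $L_j+U_x(\sigma)$\;
}
List layer $1$, then layer $2$, and so on, in positions $1,2,3,\dots$\;
Copy the entries in positions $1,\dots,s$ to $T'$, with unchanged weights\;
\For{$i=1,2,\dots$, as long as position $2^{i-1}s+1$ is occupied}{
 Split the positions in $(2^{i-1}s,\,2^is]$ into $s/2$ blocks of size $2^i$\;
 In each block, independently, choose one position uniformly at random\;
 If a chosen position holds $\sigma$, add $\sigma$ to $T'$ with weight $2^iw_T(\sigma)$\;
}
\Return $T'$\;
\caption{$\texttt{thin}(T,s)$}
\label{alg:thin}
\end{algorithm}

The algorithm never sees a completion. Still, an entry late in its list is unimportant for every completion.

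\begin{lemma}\label{lem:layers}
If $\sigma$ is in position $p$ and fits $\tau$, then $w_T(\sigma)\le r\,W_\tau(T)/p$.
\end{lemma}
\begin{proof}
Each entry placed in a layer raises the dimension of that layer's subspace, so a layer has at most $r$ entries. Thus $\sigma$ lies in a layer $j\ge p/r$. Let $j'<j$. When $\sigma$ was processed we had $U_x(\sigma)\subseteq L_{j'}$. Since $U_x(\sigma)\not\subseteq K_\tau$, at that moment $L_{j'}\not\subseteq K_\tau$. So some entry $\sigma'$ already in layer $j'$ had $U_x(\sigma')\not\subseteq K_\tau$. This entry fits $\tau$, and $w_T(\sigma')\ge w_T(\sigma)$ because it was processed earlier. Counting one such entry for each $j'<j$, and $\sigma$ itself, gives $W_\tau(T)\ge j\,w_T(\sigma)$.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $T$ be nonempty and $T'=\texttt{\emph{thin}}(T,s)$. Then:
\begin{enumerate}
\item $|T'|\le s(1+\log|T|)$, and no weight grows by a factor larger than $|T|$;
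\item $\Ex\, w_{T'}(\sigma)=w_T(\sigma)$ whenever $U_x(\sigma)\ne0$;
\item for every completion $\tau$, we have $\Ex\, W_\tau(T')=W_\tau(T)$ and $\Var W_\tau(T')\le(2r/s)\,W_\tau(T)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Round $i$ takes place only if $2^i\le2^{i-1}s<|T|$, and it adds at most $s/2$ entries. This gives the first claim. An entry considered in round $i$ survives with probability $2^{-i}$, which gives the second. An assignment with the zero subspace fits no completion, so the expectation in the third claim follows.

For the variance, write $W=W_\tau(T)$. Consider a block in round $i$, and let $J$ be the set of its entries that fit $\tau$. Their positions exceed $2^{i-1}s$. By Lemma~\ref{lem:layers}, the second moment of the block's contribution to $W_\tau(T')$ is
\[
2^i\sum_{\sigma\in J}w_T(\sigma)^2\ \le\ 2^i\cdot\frac{rW}{2^{i-1}s}\sum_{\sigma\in J}w_T(\sigma)\ =\ \frac{2rW}{s}\sum_{\sigma\in J}w_T(\sigma).
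\]
The blocks are independent, and the first $s$ positions contribute a constant. Summing over blocks gives the bound.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $N\ge1$ be the number of internal nodes, and set $s=2r\lceil6N/\eps^2\rceil$. The table of a leaf consists of its letters, with their weights. Process the internal nodes one at a time, children before parents. At a node $x$ with children $y,z$, form the table $P$ of all pairs $(\sigma,\sigma')\in T_y\times T_z$, with weights $w_{T_y}(\sigma)w_{T_z}(\sigma')$. Set $T_x=\texttt{thin}(P,s)$. Output the total weight $\hat Z$ of the root table. All entries of that table are accepted, since \texttt{thin} discards the others.

Call a node \emph{active} if its table has been computed and its parent's has not; at the end, only the root is active. The subtrees of the active nodes partition the leaves. Choosing one entry from every active table therefore gives an assignment at the root, which we weight by the product of the table weights. Let $Z_i$ be the total weight of the accepted choices after $i$ steps. Then $Z_0=Z$ and $Z_N=\hat Z$.

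Suppose that step $i$ processes $x$, and condition on the earlier steps. Choosing one entry from each active table other than $T_y$ and $T_z$ gives a completion $\tau$ with a fixed weight $c_\tau\ge0$, and
\[
Z_{i-1}=\sum_\tau c_\tau W_\tau(P),\qquad Z_i=\sum_\tau c_\tau W_\tau(T_x).
\]
By Lemma~\ref{lem:thin}, the variables $X_\tau=c_\tau W_\tau(T_x)$ satisfy the hypothesis of Lemma~\ref{lem:var}. So $\hat Z$ $\eps$-approximates $Z$.

To sample, let $\hat w$ be the table weight at the root, and output $\sigma$ with probability $\hat w(\sigma)/\hat Z$. If $\hat Z=0$, report failure. Every restriction of an accepted $\sigma$ has a nonzero subspace, and the tables of siblings are independent. Hence Lemma~\ref{lem:thin} and induction give $\Ex\,\hat w(\sigma)=w(\sigma)$. When $\hat Z>0$ we have $\sum_\sigma|\hat w(\sigma)/\hat Z-\hat w(\sigma)/Z|=|1-\hat Z/Z|$. Taking expectations,
\[
\Pr[\text{failure}]+\sum_{\sigma\text{ accepted}}\Big|\Pr[\text{output }\sigma]-\frac{w(\sigma)}{Z}\Big|\ \le\ \Ex\Big|1-\frac{\hat Z}{Z}\Big|\ \le\ \eps .
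\]

It remains to bound the cost. If there are $m$ letters in all, then $N<m$ and every node has at most $2^m$ assignments. So each thinned table has at most $s(1+m)$ entries, and each call to \texttt{thin} lengthens the weights by at most $m$ bits. A basis for an entry of $P$ is found by at most $r^2$ evaluations of $*$ followed by Gaussian elimination. A call to \texttt{thin} makes at most $|P|^2$ containment tests. All these quantities are polynomial.
\end{proof}

Theorem~\ref{thm:linear} has consequences that do not involve treewidth.

\begin{corollary}\label{cor:automata}
Let $\mathbb F$ be a finite field.
\begin{enumerate}
\item Given square matrices $A_a$ and vectors $u,v$ over $\mathbb F$, and $\ell$ in unary, there is an FPRAS for the number of words $a_1\cdots a_\ell$ with $u^{T}A_{a_1}\cdots A_{a_\ell}v\ne0$.
\item The number of common bases of $q$ matroids of rank $k$, represented over $\mathbb F$, can be $\eps$-approximated in time $O^*(2^{O(qk)})$.
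\end{enumerate}
\end{corollary}
\begin{proof}
In both cases the internal nodes form a path. For the first claim, start from the span of $u^T$, give the letter $a$ the span of $A_a$, let $*$ be the vector--matrix product, and multiply by $v$ at the root. For the second, work in the $q$-th tensor power of the exterior algebra of $\mathbb F^k$. Each element has two letters, spanned by $1$ and by the tensor product of its $q$ representing vectors. Let $*$ be the product of the algebra, and project to the top degree at the root.
\end{proof}

To recover the FPRAS of~\cite{nfa}, give the letter $a$ the span of the matrix units of the transitions labelled $a$.

\subsection{Cutting}

We now define the class of problems in Theorem~\ref{thm:main}. The definition is modelled on Pilipczuk's logical description of Cut\&Count~\cite{pilipczuk}.

\begin{definition}\label{def:cc}
A \textbf{Cut\&Count problem} is specified by the following fixed data.
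\begin{itemize}
\item A set of vertex labels and a set of edge labels. Each is a product of three finite sets, which give the \textbf{visible}, \textbf{hidden} and \textbf{cut} parts of a label.
\item A finite commutative monoid $(M,+)$, a map $h$ from triples of labels to $M$, and a set $M_\ell\subseteq M$ for each vertex label $\ell$.
\item A map $g$ from labels to $\mathbb Z^d$.
\end{itemize}
An instance consists of a graph $G$, a target $b\in\mathbb Z^d$, and a nonnegative integer weight for each choice of visible part at each vertex and edge. A labelling $\lambda$ of $V\cup E$ is \textbf{valid} if $\sum_{o\in V\cup E}g(\lambda(o))=b$ and
\[
\sum_{u\in N(v)}h\big(\lambda(v),\lambda(uv),\lambda(u)\big)\in M_{\lambda(v)}\qquad\text{for every }v\in V.
\]
A choice of visible parts is a \textbf{solution} if, for some choice of hidden parts, an odd number of choices of cut parts give a valid labelling. Its weight is the product of the weights of its visible parts.
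\end{definition}

The monoid expresses local conditions such as degree bounds, covering and domination. The map $g$ expresses cardinality conditions, and zero weights can be used to designate terminals.

Connectivity is expressed as in~\cite{cygan}. Suppose that the visible and hidden parts select a subgraph $H$ and $j$ \emph{markers} in $V(H)$. The cut part puts each vertex on one of two sides. We require that no edge of $H$ crosses, and that the markers and the vertices outside $H$ lie on the first side. The number of such cuts is $2^c$, where $c$ is the number of components of $H$ without a marker. It is odd for some choice of markers exactly when $cc(H)\le j\le|V(H)|$. Requiring $j=1$ says that $H$ is connected, and requiring $j=|V(H)|-|E(H)|$ says that $H$ is a forest. Both are conditions on the sum of $g$.

This covers all problems named in Section~\ref{sec:intro}. For \textsc{Co-Path Set}, the kept edges must form a forest of maximum degree at most $2$. For terminal reliability, the visible parts select the surviving edges, and $H$ is a hidden connected subgraph that uses only those edges and contains the terminals. Hidden parts are not counted. So we can also count, for instance, the vertex sets that induce a Hamiltonian subgraph.

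\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute a nice tree decomposition of width $O(tw(G))$. We turn it into a linear DP over $\mathbb F_2$ whose accepted assignments are the solutions.

A \emph{state} of a node $x$ is a triple $[\lambda,\mu,c]$. Here $\lambda$ gives a label to each vertex of the bag, $\mu$ maps the bag to $M$, and $c\in\mathbb Z^d$ lies in a box of side $O(n^2)$ that contains all partial sums of $g$. The states form a basis of $V_x$, so the dimension is $2^{O(tw(G))}n^{O(1)}$. A triple with $c$ outside the box stands for $0$.

Give each introduce edge node and each forget vertex node a new leaf as a second child. This leaf belongs to the edge or vertex concerned. Its space has a basis vector $[a,a']$ for each visible part $a$ and hidden part $a'$. Its letters are the visible parts, with their weights, and $U(a)$ is the span of all $[a,a']$. We define the maps on basis vectors.

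\medskip
\noindent\textbf{Leaf:} There is one letter, of weight $1$, spanned by $[\emptyset,\emptyset,0]$.

\smallskip
\noindent\textbf{Introduce vertex $v$:} Map $[\lambda,\mu,c]$ to the sum of its extensions in which $\lambda(v)$ is arbitrary and $\mu(v)=0$.

\smallskip
\noindent\textbf{Introduce edge $uv$:}
\[
[\lambda,\mu,c]*[a,a']=\sum_\ell\,[\lambda,\mu_\ell,c+g(\ell)].
\]
The sum is over the edge labels $\ell$ with visible part $a$ and hidden part $a'$. The map $\mu_\ell$ is obtained from $\mu$ by adding $h(\lambda(u),\ell,\lambda(v))$ at $u$ and $h(\lambda(v),\ell,\lambda(u))$ at $v$.

\smallskip
\noindent\textbf{Forget vertex $v$:} If $\lambda(v)$ has visible part $a$ and hidden part $a'$, and $\mu(v)\in M_{\lambda(v)}$, then
\[
[\lambda,\mu,c]*[a,a']=[\lambda',\mu',c+g(\lambda(v))],
\]
where $\lambda',\mu'$ are the restrictions to the new bag. Otherwise the product is $0$.

\smallskip
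\noindent\textbf{Join:}
\[
[\lambda,\mu,c]*[\lambda',\mu',c']=\Iver{\lambda=\lambda'}\,[\lambda,\mu+\mu',c+c'].
\]
Above the root we apply the linear map that reads the coefficient of $[\emptyset,\emptyset,b]$.

\medskip
Fix a basis vector at each new leaf, which means fixing all visible and hidden parts, and evaluate the maps. Let $O_x$ be the set of edges introduced and vertices forgotten in the subtree of $x$. By induction, the coefficient of $[\lambda,\mu,c]$ at $x$ is the parity of the number of choices of cut parts on $O_x$ such that, with the bag labelled by $\lambda$:
\begin{itemize}
\item every forgotten vertex satisfies its local condition;
\item the edges in $O_x$ contribute $\mu(v)$ to the sum at each bag vertex $v$;
\item $g$ sums to $c$ over $O_x$.
\end{itemize}
The induction uses that all edges at a vertex are introduced before it is forgotten. At a join, it uses that the two sets $O_y,O_z$ are disjoint and interact only through the bag. The final value is thus the parity of the number of valid labellings with the given visible and hidden parts.

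By bilinearity, the root subspace of an assignment is spanned by these parities, as the hidden parts vary. It is nonzero exactly for solutions. Theorem~\ref{thm:linear} completes the proof.
\end{proof}

\section{Achieving $O^*(4^{pw})$ for Co-Path Set}\label{sec:fast}

The algorithm of Section~\ref{sec:general} takes time polynomial in the size of a Cut\&Count table, so its base is larger than that of the decision algorithm. When the solutions are trees or unions of paths, we can avoid that loss on path decompositions and most of it on tree decompositions. Here a \emph{Steiner tree} is a subtree with a prescribed number of edges that contains a given nonempty set of terminals.

\begin{theorem}\label{thm:fast}
Given a path decomposition of width $pw$, the number of co-path sets of size $k$ and the number of Hamiltonian cycles can be $\eps$-approximated in time $O^*(4^{pw})$, and the number of Steiner trees in time $O^*(3^{pw})$. Given a tree decomposition of width $tw$, the corresponding times are $O^*(2^{(1+\omega/2)tw})$ and $O^*((1+2^{\omega/2})^{tw})$.
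\end{theorem}

\begin{table}[htb]
\centering
\begin{tabular}{llccc}
\toprule
Solutions & Width & Cut\&Count~\cite{cygan} & Exact~\cite{bckn,wlodarczyk} & Theorem~\ref{thm:fast}\\
\midrule
Hamiltonian cycles & $pw$ & $4$ & $6$ & $4$\\
 & $tw$ & $4$ & $6.76$ & $4.37$\\
Steiner trees & $pw$ & $3$ & $5$ & $3$\\
 & $tw$ & $3$ & $5.76$ & $3.19$\\
\bottomrule
\end{tabular}
\caption{Bases for decision by Cut\&Count, exact counting and approximate counting, with $\omega$ close to $9/4$.}
\end{table}

The exact algorithms of~\cite{bckn} sum squares of determinants, and carry two copies of the determinant through the decomposition. We carry one copy and estimate the sum of squares. For this we apply the random-sign estimator of Alon, Matias and Szegedy~\cite{ams} at every node, in the manner of the recursive tensor sketches of Ahle et al.~\cite{ahle}. Exterior algebra was earlier used for approximate counting by Brand, Dell and Husfeldt~\cite{extensor}.

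\subsection{Sketching}

Consider a linear DP over $\mathbb Q$ whose root space is $\mathbb Q$, and in which each letter is given a vector in place of a subspace. An assignment $\sigma$ at the root then evaluates to a number $f(\sigma)$. Let $N$ be the number of internal nodes, and put $D=\lceil12N/\eps^2\rceil$.

The algorithm \texttt{sketch} stores a list $Y_x$ of vectors at each node. At a leaf, these are the vectors of its letters. At an internal node $x$ with children $y,z$, it draws independent uniform signs $S_{pjj'}\in\{-1,1\}$ and sets
\[
Y_x[p]=\sum_{j,j'}S_{pjj'}\;Y_y[j]*Y_z[j'],\qquad p=1,\dots,D.
\]
It outputs $D^{-N}\sum_pY_{\mathrm{root}}[p]^2$.

\begin{lemma}\label{lem:sketch}
The algorithm \texttt{\emph{sketch}} $\eps$-approximates $\sum_\sigma f(\sigma)^2$.
\end{lemma}
\begin{proof}
Define active nodes as before. Choosing one vector from each active list determines a value at the root. After $i$ steps, let $Z_i$ be $D^{-i}$ times the sum of the squares of these values. Then $Z_0=\sum_\sigma f(\sigma)^2$, and $Z_N$ is the output.

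Suppose that step $i$ processes $x$. A choice $\tau$ from the active lists other than $Y_y,Y_z$ makes the root value a linear function $\phi_\tau$ on $V_x$. Put $c_{jj'}=\phi_\tau(Y_y[j]*Y_z[j'])$ and $C=\sum c_{jj'}^2$. The choice $\tau$ contributes $D^{-(i-1)}C$ to $Z_{i-1}$, and to $Z_i$ it contributes
\[
X_\tau=D^{-(i-1)}\cdot\frac1D\sum_{p=1}^D\Big(\sum_{j,j'}S_{pjj'}c_{jj'}\Big)^2 .
\]
The $D$ squares are independent. Each has mean $C$ and variance $2(C^2-\sum c_{jj'}^4)\le2C^2$. So $\Var X_\tau\le(2/D)(\Ex X_\tau)^2$, and Lemma~\ref{lem:var} applies.
\end{proof}

\subsection{The Algorithm \texttt{count-copath}}

For a bag $B$, let $\mathcal A(B)$ be obtained from $\Lambda(B)$ by adjoining central variables $\xi_v$, $v\in B$, with $\xi_v^2=0$. It has dimension $4^{|B|}$. The variable $\eta_v$ records an arc entering $v$, and $\xi_v$ records an arc leaving $v$. The space at a node with bag $B$ is $\mathcal A(B)[t]/(t^{|E|+1})$, where $t$ counts kept edges. As before, each edge and each vertex has its own leaf, and its letters form a basis of the space at that leaf.

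\medskip
\noindent\textbf{Leaf and introduce vertex:} A leaf has the value $1$. Introducing a vertex leaves the value unchanged.

\smallskip
\noindent\textbf{Introduce edge $uv$:} The letter \emph{delete} leaves the value unchanged. The letter \emph{keep} multiplies it by $t(\eta_u\xi_v-\xi_u\eta_v)$.

\smallskip
\noindent\textbf{Forget vertex $v$:} Write the value as $P_{00}+\xi_vP_{01}+\eta_vP_{10}+\eta_v\xi_vP_{11}$, where no $P_{ij}$ involves $v$. The three letters \emph{inner}, \emph{start} and \emph{single} map it to $P_{10}+P_{11}$, to $P_{00}+P_{01}$ and to $P_{00}$, respectively.

\smallskip
\noindent\textbf{Join:} Multiply the values of the two children.

\medskip
At the root we read the coefficient of $t^{|E|-k}$. The algorithm \texttt{count-copath} runs \texttt{sketch} on this DP and divides the result by $2^{n-|E|+k}$.

\begin{lemma}\label{lem:copath}
For this DP, $\sum_\sigma f(\sigma)^2$ is $2^{n-|E|+k}$ times the number of co-path sets of size $k$.
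\end{lemma}
\begin{proof}
Fix $\sigma$ and let $F$ be its set of kept edges. We may assume that $|F|=|E|-k$, since otherwise $f(\sigma)=0$. All values that arise in evaluating $\sigma$ are homogeneous in the variables $\eta$. Such elements commute up to sign. Also, the forget map of $v$ commutes up to sign with multiplication by such an element that does not involve $v$. So, up to sign, $f(\sigma)$ is obtained by applying all the forget maps to
\[
R=\prod_{uv\in F}(\eta_u\xi_v-\xi_u\eta_v).
\]
The terms of $R$ correspond to orientations of $F$. A term vanishes unless all in-degrees and out-degrees are at most $1$. Hence $R=0$ if $F$ has a vertex of degree at least $3$.

Suppose that $F$ contains a cycle $v_1\cdots v_\ell$. In the product over its edges, a nonzero term uses each $\eta_{v_i}$ once, and therefore each $\xi_{v_i}$ once. That product equals $\pm\xi_{v_1}\cdots\xi_{v_\ell}\prod_i(\eta_{v_i}-\eta_{v_{i+1}})$, with indices modulo $\ell$. The linear factors sum to zero, so their exterior product is zero, and again $R=0$.

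Otherwise $(V,F)$ consists of $n-|F|$ paths, and the nonzero terms direct each path from one end to the other. A term survives the forget maps exactly when the \emph{inner} vertices have in-degree $1$, the \emph{start} vertices have in-degree $0$, and the \emph{single} vertices are isolated. At most one term survives, so $f(\sigma)\in\{0,\pm1\}$. Each path has exactly two choices of letters that allow a term to survive. If it has an edge, one of its two ends is \emph{start} and its other vertices are \emph{inner}. If it is one vertex, that vertex is \emph{start} or \emph{single}. So $F$ contributes $2^{n-|F|}$ to the sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
By Lemmas~\ref{lem:sketch} and~\ref{lem:copath}, \texttt{count-copath} is correct. It evaluates the maps polynomially many times. Each stored vector is an integer combination of the values of at most $3^{n+|E|}$ assignments, with multipliers at most $D^{2N}$ in absolute value. The coefficients of those values are integers of absolute value at most $2^{|E|}$. So all numbers have polynomial length.

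Every map other than a join takes time $O^*(4^{|B|})$. This proves the bound for path decompositions. A product in $\mathcal A(B)$ is a subset convolution in the variables $\xi$, with coefficients in $\Lambda(B)$. Ranked M\"obius inversion~\cite{convolution}, which does not need the coefficients to commute, reduces it to $O^*(2^{|B|})$ operations in $\Lambda(B)$. By Lemma~\ref{lem:wedge}, a join takes time $O^*(2^{(1+\omega/2)|B|})$.

Hamiltonian paths are the complements of co-path sets of size $|E|-n+1$. For cycles, with $n\ge3$, replace one vertex by two nonadjacent copies, and attach a pendant vertex to each copy. This raises the width by at most $2$. The new graph has exactly twice as many Hamiltonian paths as the old one has Hamiltonian cycles.

For Steiner trees, replace $\mathcal A(B)$ by $\bigoplus_{S\subseteq B}\Lambda(S)$, which has dimension $3^{|B|}$. The set $S$ specifies the bag vertices that belong to the tree. Fix a terminal $v_0$. The maps are as follows.
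\begin{itemize}
\item Introducing $v$ copies component $S$ to the components $S$ and $S\cup\{v\}$.
\item Keeping $uv$ multiplies component $S$ by $t(\eta_u-\eta_v)$ if $u,v\in S$, and by $0$ otherwise.
\item Forgetting $v$ has the letters \emph{out} and \emph{in}, except that terminals have only \emph{in}. The letter \emph{out} keeps the components with $v\notin S$. The letter \emph{in} takes each component $P_0+\eta_vP_1$ with $v\in S$ to $P_1$, or to $P_0$ if $v=v_0$.
\item A join multiplies componentwise, in time $O^*(\sum_S2^{\omega|S|/2})=O^*((1+2^{\omega/2})^{|B|})$.
\end{itemize}
At the root we read the coefficient of the prescribed power of $t$. Let $I$ be the set of \emph{in} vertices. Then $f(\sigma)=0$ unless the set $F$ of kept edges has the prescribed size and lies inside $I$. In that case, as in Lemma~\ref{lem:copath}, $f(\sigma)$ is up to sign the coefficient of $\prod_{v\in I\setminus\{v_0\}}\eta_v$ in $\prod_{uv\in F}(\eta_u-\eta_v)$. This is zero unless $|F|=|I|-1$, and then it is the determinant of the oriented incidence matrix of $(I,F)$ without the row of $v_0$. That determinant is $\pm1$ if $(I,F)$ is a tree and $0$ otherwise. So $\sum_\sigma f(\sigma)^2$ is the number of Steiner trees, and Lemma~\ref{lem:sketch} applies.
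\end{proof}

\section{A Lower Bound for Exact Counting}\label{sec:lower}

We reduce from \textsc{Clique} by way of list coloring. List colorings were also used for lower bounds on connected edge sets in~\cite{groenland}, and the path gadget below follows Lokshtanov, Marx and Saurabh~\cite{lms}.

\begin{lemma}\label{lem:coloring}
Let $J$ be a graph with lists drawn from $Q\ge2$ colors, given with a path decomposition of width $p$. The proper list colorings of $J$ can be counted in time polynomial in $|V(J)|+Q$, using an oracle that counts connected vertex covers in graphs with path decompositions of width at most $p+Q+1$.
\end{lemma}
\begin{proof}
Add a clique with one vertex for each color. Call its edges and the edges of $J$ \emph{red}. Join each vertex of $J$ by a \emph{blue} edge to every color on its list. Let $C(y,z)$ be the sum of $y^iz^j$ over all connected spanning subgraphs, where $i$ and $j$ are the numbers of red and blue edges used.

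Set $y=-1$, fix the blue edges of the subgraph, and contract them. If a red edge becomes a loop, then including or excluding it does not affect connectivity, so the sum over red edges is zero. This happens whenever a vertex of $J$ has two blue edges. Hence only sets with exactly one blue edge at each vertex of $J$ contribute to the coefficient of $z^{|V(J)|}$. These sets are list colorings, and an improper one again creates a loop.

A proper coloring contracts the red graph to $K_Q$ with parallel edges. The nonempty subsets of a parallel class have total weight $-1$, just as for a single edge. The signed count of connected spanning subgraphs of $K_Q$ is $(-1)^{Q-1}(Q-1)!$, the linear coefficient of its chromatic polynomial. So the coefficient of $z^{|V(J)|}$ in $C(-1,z)$ is this number times the number of proper list colorings.

Replace each red edge by $i$ parallel edges and each blue edge by $j$ parallel edges. The resulting multigraph has $C(2^i-1,2^j-1)$ connected spanning subgraphs, and polynomially many such values determine $C$ by interpolation. To obtain one value, subdivide every edge of the multigraph, and attach a pendant vertex to each of its $|V(J)|+Q$ original vertices. A connected vertex cover contains every original vertex, since otherwise it would contain an isolated pendant vertex. The pendant vertices can be chosen freely, and the chosen subdivision vertices must describe a connected spanning subgraph. So the oracle returns $2^{|V(J)|+Q}$ times the required value. Adding the colors to all bags, and placing the new vertices one at a time in copies of bags, gives width at most $p+Q+1$.
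\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We ask whether a graph $H$ on $m$ vertices has a clique of size $\kappa\ge2$. Put $q=\lceil\sqrt{\log m}\,\rceil$. We may assume that $m\ge16$, $\log m\ge\kappa$ and $\psi(q)\ge\kappa$. Otherwise $m$ is bounded by a computable function of $\kappa$, and we use brute force.

Name the vertices of $H$ by distinct strings in $\{1,\dots,q\}^d$, where $d=\lceil\log_qm\rceil$. The graph $J$ has $\kappa$ groups of $d$ \emph{digit vertices}, each with list $\{1,\dots,q\}$. Consider two groups, with digit vertices $v_1,\dots,v_{2d}$, and a string $c_1\cdots c_{2d}$ whose halves do not name adjacent vertices of $H$. For each such choice, add a path $u_0u_1\cdots u_{2d+1}$ and the edges $u_iv_i$ for $1\le i\le2d$. Using two further colors $\alpha$ and $\beta$, give both ends of the path the list $\{\alpha\}$, and give each other $u_i$ the list $\{\alpha,\beta,c_i\}$.

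The path has odd length, so it cannot be colored with $\alpha$ and $\beta$ alone. Some $u_i$ must take the color $c_i$, which requires that $v_i$ does not. Conversely, if some $v_i$ avoids $c_i$, color $u_i$ with $c_i$ and alternate $\alpha,\beta$ from both ends. So the path forbids exactly the string $c_1\cdots c_{2d}$, and $J$ has a proper list coloring if and only if $H$ has a clique of size $\kappa$.

Since $q^d<qm$, the graph $J$ has size $m^{O(1)}$. Keeping all digit vertices in every bag gives a path decomposition of width at most $\kappa d+1$. Apply Lemma~\ref{lem:coloring} with $Q=q+2$. Each oracle call has a width $pw$ with
\[
q\le pw\le\kappa d+q+4=O(\kappa\log m/\log\log m).
\]
As $\kappa\le\log m$, we get $pw\log pw=O(\kappa\log m)$. Also $\psi(pw)\ge\kappa$. So the assumed algorithm answers each call in time $m^{O(1)}$, with an exponent independent of $\kappa$. Thus \textsc{Clique} is fixed-parameter tractable.
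\end{proof}

\section{Conclusion}

For Cut\&Count problems, approximate counting and sampling are single-exponential in the treewidth, while exact counting is not unless $\mathrm{FPT}=\mathrm{W}[1]$. The proof uses only bilinearity, so it applies equally to algebraic dynamic programs over other kinds of decomposition.

Our results do not speed up the decision problems, and we match the base of Cut\&Count only for the problems of Theorem~\ref{thm:fast} on path decompositions. Can Theorem~\ref{thm:linear} be achieved with only $r^{o(1)}(N/\eps)^{O(1)}$ evaluations of the bilinear maps, and a comparable amount of other work? That would give the Cut\&Count base for every problem. We also leave open whether connected vertex covers can be approximately counted deterministically in time $O^*(2^{O(tw)})$.

\begin{thebibliography}{99}
\small

\bibitem{ahle} T.~D. Ahle, M.~Kapralov, J.~B.~T. Knudsen, R.~Pagh, A.~Velingker, D.~P. Woodruff and A.~Zandieh. Oblivious sketching of high-degree polynomial kernels. \emph{SODA}, 2020.

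\bibitem{ams} N.~Alon, Y.~Matias and M.~Szegedy. The space complexity of approximating the frequency moments. \emph{J. Comput. Syst. Sci.} 58, 1999.

\bibitem{nfa} M.~Arenas, L.~A. Croquevielle, R.~Jayaram and C.~Riveros. \#NFA admits an FPRAS: efficient enumeration, counting, and uniform generation for logspace classes. \emph{J. ACM} 68, 2021.

\bibitem{ta} M.~Arenas, L.~A. Croquevielle, R.~Jayaram and C.~Riveros. When is approximate counting for conjunctive queries tractable? \emph{STOC}, 2021.

\bibitem{convolution} A.~Bj\"orklund, T.~Husfeldt, P.~Kaski and M.~Koivisto. Fourier meets M\"obius: fast subset convolution. \emph{STOC}, 2007.

\bibitem{bckn} H.~L. Bodlaender, M.~Cygan, S.~Kratsch and J.~Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. \emph{Inf. Comput.} 243, 2015.

\bibitem{bg} J.~Brakensiek and V.~Guruswami. Redundancy is all you need. \emph{STOC}, 2025.

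\bibitem{extensor} C.~Brand, H.~Dell and T.~Husfeldt. Extensor-coding. \emph{STOC}, 2018.

\bibitem{cygan} M.~Cygan, J.~Nederlof, M.~Pilipczuk, M.~Pilipczuk, J.~M.~M. van Rooij and J.~O. Wojtaszczyk. Solving connectivity problems parameterized by treewidth in single exponential time. \emph{ACM Trans. Algorithms} 18, 2022.

\bibitem{fung} W.~S. Fung, R.~Hariharan, N.~J.~A. Harvey and D.~Panigrahi. A general framework for graph sparsification. \emph{STOC}, 2011.

\bibitem{groenland} C.~Groenland, I.~Mannens, J.~Nederlof and K.~Szil\'agyi. Tight bounds for counting colorings and connected edge sets parameterized by cutwidth. \emph{STACS}, 2022.

\bibitem{karpinski} M.~Karpinski and M.~Luby. Approximating the number of zeroes of a GF[2] polynomial. \emph{J. Algorithms} 14, 1993.

\bibitem{kps} S.~Khanna, A.~Putterman and M.~Sudan. Code sparsification and its applications. \emph{SODA}, 2024.

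\bibitem{kluk} K.~Kluk and J.~Nederlof. Lower bounds on pure dynamic programming for connectivity problems on graphs of bounded path-width. arXiv:2512.23121, 2025.

\bibitem{koana} T.~Koana, S.~Kumabe and J.~Nederlof. Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.

\bibitem{korhonen} T.~Korhonen. A single-exponential time 2-approximation algorithm for treewidth. \emph{FOCS}, 2021.

\bibitem{liu} Y.~Liu, K.~Tian and M.~Xiao. Deterministic single exponential time algorithms for Co-Path Packing and Co-Path Set parameterized by treewidth. arXiv:2605.19870, 2026.

\bibitem{lms} D.~Lokshtanov, D.~Marx and S.~Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. \emph{ACM Trans. Algorithms} 14, 2018.

\bibitem{lsz} D.~Lokshtanov, S.~Saurabh and M.~Zehavi. Efficient computation of representative weight functions with applications to parameterized counting. \emph{SODA}, 2021.

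\bibitem{mannens} I.~Mannens and J.~Nederlof. A fine-grained classification of the complexity of evaluating the Tutte polynomial on integer points parameterized by treewidth and cutwidth. \emph{ESA}, 2023.

\bibitem{openai} OpenAI. An upper bound of $9/4$ for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.

\bibitem{pilipczuk} M.~Pilipczuk. Problems parameterized by treewidth tractable in single exponential time: a logical approach. \emph{MFCS}, 2011.

\bibitem{raz} R.~Raz and B.~Spieker. On the ``log rank''-conjecture in communication complexity. \emph{Combinatorica} 15, 1995.

\bibitem{sullivan} B.~D. Sullivan and A.~van der Poel. A fast parameterized algorithm for Co-Path Set. arXiv:1603.04376, 2016.

\bibitem{tsur} D.~Tsur. Subexponential parameterized algorithms for graph modification problems. arXiv:2612.04656, 2026.

\bibitem{wlodarczyk} M.~W{\l}odarczyk. Clifford algebras meet tree decompositions. \emph{Algorithmica} 81, 2019.

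\bibitem{zhang} Z.~Zhang. Settling nondeterministic communication complexity of graph connectivity. arXiv:2610.32346, 2026.

\end{thebibliography}

\end{document}
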